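\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hdim}{dim_H}

\begin{document}

\title[Separation of iterated function systems via volumes]{A volume proof of a separation property for iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$ be generated by finitely many similitudes with a common contraction ratio, for which the open set condition holds and the strong separation condition fails. Feng, Ruan and Xiong proved that no strongly separated system of similitudes has $E$ as its attractor. We give a short proof, which consists in taking the infimum over $t$ of the normalized volume of the $t$-neighborhood of $E$. A few more lines recover Ma's recent extension of the theorem to unequal ratios.
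\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the separation properties of different iterated function systems with the same attractor.

Throughout, an {\it iterated function system} (IFS) is a family $\Phi=\{\phi_i\}_{i=1}^N$, $2\leq N<\infty$, of similitudes
$$\phi_i(x)=\rho_iR_ix+a_i$$
of $\R^d$, with ratios $\rho_i\in(0,1)$, orthogonal parts $R_i$ and translations $a_i\in\R^d$. It is {\it homogeneous} if $\rho_1=\cdots=\rho_N$. Exactly one non-empty compact set $E$ satisfies $E=\bigcup_{i=1}^N\phi_i(E)$; see \cite{Hut1981}. This set is the {\it attractor} of $\Phi$, or the {\it self-similar set generated by} $\Phi$.

The {\it strong separation condition} (SSC) asks that the pieces $\phi_i(E)$ be pairwise disjoint. The {\it open set condition} (OSC) asks for a non-empty open set $U$ whose images $\phi_i(U)$ are pairwise disjoint and lie in $U$. Under the SSC a small neighborhood of $E$ serves as $U$, so the OSC is the weaker condition. We will use the classical dimension formula (\cite[Section~5.3]{Hut1981}, \cite[Theorem~9.3]{Falconer2003}): if $\Phi$ satisfies the OSC, then
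\begin{equation}\label{e-dim}
\sum_{i=1}^N\rho_i^s=1,\qquad\text{where $s=\hdim E$ is the Hausdorff dimension of $E$.}
\end{equation}

Both conditions are imposed on the IFS, and a given set has many generating IFSs. This leads to the following folklore question, which Feng, Ruan and Xiong \cite{FRX2023} trace to Lau, Luo and Urba\'nski.

\begin{ques}\label{q-1}
If one generating IFS of a self-similar set satisfies the SSC, can another one satisfy the OSC without satisfying the SSC?
\end{ques}

They showed that this cannot happen when the second IFS is homogeneous. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem~1.2]{FRX2023}}]\label{t-main}
Let $\Phi=\{\phi_i(x)=\rho R_ix+a_i\}_{i=1}^N$ be a homogeneous IFS on $\R^d$ with attractor $E$. If $\Phi$ satisfies the OSC and fails the SSC, then no IFS on $\R^d$ with attractor $E$, homogeneous or not, satisfies the SSC.
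\end{thm}

We know of two earlier proofs. The original one attaches to each generating IFS a vector recording how its pieces intersect, orders these vectors, and examines a maximal one within a finite class of IFSs. It relies on Schief's characterization of the OSC \cite{Schief1994} and on a discreteness theorem of Elekes, Keleti and M\'ath\'e \cite{EKM2010}. Recently Ma \cite{Ma2026} found an elementary proof, which needs no homogeneity and so settles Question~\ref{q-1}. It starts from counting estimates for the number $n(t)$ of $t$-chain components of $E$. These are integrated to show that the auxiliary function $\sum_i\rho_i^s\int_t^{t/\rho_i}u^{s-1}n(u)\,du$ is strictly increasing near $0$. Interchanging the dilations of the two IFSs then shows that this function is also an average of its own values at larger scales, which is impossible.

Here is the idea of our proof. Let $f(t)$ be the volume of the $t$-neighborhood of $E$, divided by $t^{d-s}$. If $E$ has a generating IFS with the SSC, then below some scale $\delta$ each value of $f$ is an average of values at larger scales. So the infimum of $f$ is approached on $[\delta,\infty)$. But two pieces of $\Phi$ meet, so their neighborhoods share a ball, and as a result $f(\rho t)\leq f(t)-c$ on $[\delta,\infty)$ for a constant $c>0$. Thus $f$ goes below its own infimum.

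Playing an averaging identity for one IFS against a strict inequality for the other is the strategy of both \cite{FRX2023} and \cite{Ma2026}. The latter is the closest to this note: our Lemma~\ref{l-vol} is the counterpart for volumes of the counting estimates in \cite[Lemmas~2.2 and~2.3]{Ma2026}. The function $f$ and its averaging identity are familiar from the renewal approach to Minkowski content \cite{Falconer1995,Gatzouras2000}; see also \cite{Lalley1988}. The simplification has two sources. With volume in place of a component count, both relations are immediate from the additivity of Lebesgue measure. Moreover, they contradict each other as they stand, so the proof of Theorem~\ref{t-main} needs no integration over scales, no second function and no interchange of dilations. The only result we quote is \eqref{e-dim}, which both earlier proofs also use.

Section~\ref{S2} defines $f$ and contains two short lemmas, from which Theorem~\ref{t-main} is deduced in Section~\ref{S3}. In Section~\ref{S4} we point out that the same lemmas yield Ma's theorem.

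\section{The volume function and its key properties}\label{S2}

\subsection{The volume function of a self-similar set}
Write $\vol$ for Lebesgue measure on $\R^d$ and $\omega$ for the volume of the unit ball. For a non-empty compact set $A\subset\R^d$ and $t>0$, put
$$V_t(A)=\{x\in\R^d:\ \dist(x,A)<t\}.$$
Fix a self-similar set $E\subset\R^d$ and let $s=\hdim E$.

\begin{de}
The {\it volume function} of $E$ is
$$f(t)=t^{s-d}\vol(V_t(E)),\qquad t>0.$$
\end{de}

This function is positive, and it is bounded on compact subintervals of $(0,\infty)$. If $\phi$ is a similitude of ratio $r$, then $V_t(\phi(E))=\phi(V_{t/r}(E))$, and therefore
\begin{equation}\label{e-scale}
t^{s-d}\vol\big(V_t(\phi(E))\big)=t^{s-d}r^d\vol(V_{t/r}(E))=r^sf(t/r).
\end{equation}

\begin{ex}
For the middle-third Cantor set, whose two halves are disjoint, $f(t)=f(3t)$ when $t<1/6$. For $[0,1]$, whose two halves meet, $f(t)=1+2t=f(2t)-2t$ for all $t>0$.
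\end{ex}

\subsection{Two key properties}
The first lemma says that the contrast in this example is general.

\begin{lem}\label{l-vol}
Let $\{\phi_i\}_{i=1}^N$ be any IFS generating $E$, with ratios $\rho_1,\ldots,\rho_N$.
\begin{itemize}
\item[(i)] If it satisfies the SSC, then there is $\delta>0$ such that
$$f(t)=\sum_{i=1}^N\rho_i^sf(t/\rho_i)\qquad\text{for }0<t<\delta.$$
\item[(ii)] If it fails the SSC, then
$$f(t)\leq\sum_{i=1}^N\rho_i^sf(t/\rho_i)-\omega t^s\qquad\text{for all }t>0.$$
\end{itemize}
\end{lem}

\begin{proof}
The set $V_t(E)$ is the union of the sets $W_i=V_t(\phi_i(E))$. In case (i), let $2\delta$ be the least distance between two different pieces $\phi_i(E)$. For $t<\delta$ the sets $W_i$ are disjoint, so $\vol(V_t(E))=\sum_i\vol(W_i)$. In case (ii), take $z\in\phi_k(E)\cap\phi_\ell(E)$ with $k\neq\ell$. The open ball of radius $t$ about $z$ lies in both $W_k$ and $W_\ell$, so $\vol(V_t(E))\leq\sum_i\vol(W_i)-\omega t^d$. In each case, multiply by $t^{s-d}$ and apply \eqref{e-scale}.
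\end{proof}

The second lemma is a minimum principle for identities like the one in (i).

\begin{lem}\label{l-min}
Let $r_1,\ldots,r_M\in(0,1)$ satisfy $\sum_{j=1}^Mr_j^s=1$, and let $\tau>0$. Suppose that $h\colon(0,\infty)\to\R$ satisfies $h(t)=\sum_{j=1}^Mr_j^sh(t/r_j)$ for $0<t<\tau$. Then for each $t\in(0,\tau)$ there is $u\in[\tau,\tau/\min_jr_j]$ with $h(u)\leq h(t)$.
\end{lem}

\begin{proof}
An average is at least its smallest term, so $h(t/r_j)\leq h(t)$ for some $j$. Replace $t$ by $t/r_j$, and repeat as long as the result is less than $\tau$. Each step multiplies $t$ by a factor between $1/\max_jr_j>1$ and $1/\min_jr_j$. Hence the process stops, at a point $u$ of the stated interval.
\end{proof}

\section{The proof of Theorem~\ref{t-main}}\label{S3}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Assume that $E$ is also generated by an IFS $\Psi$ with the SSC, with ratios $r_1,\ldots,r_M$. By \eqref{e-dim},
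$$N\rho^s=1=\sum_{j=1}^Mr_j^s.$$
Let $\delta$ be given by Lemma~\ref{l-vol}(i) for $\Psi$, and set
$$m=\inf_{t\geq\delta}f(t)\in[0,\infty).$$
By Lemma~\ref{l-min}, $f\geq m$ on all of $(0,\infty)$. Hence for every $t\geq\delta$, Lemma~\ref{l-vol}(ii), applied to $\Phi$ at the scale $\rho t$, gives
$$m\leq f(\rho t)\leq N\rho^sf(t)-\omega(\rho t)^s\leq f(t)-\omega(\rho\delta)^s.$$
Taking the infimum over $t\geq\delta$, we get $m\leq m-\omega(\rho\delta)^s$, a contradiction.
\end{proof}

\section{A final remark}\label{S4}

Homogeneity was used only to collapse the sum in Lemma~\ref{l-vol}(ii) to a single term. For unequal ratios, one can apply the minimum principle to the difference between that sum and $f$. This gives the following result of Ma, whose first assertion is obtained in \cite{Ma2026} with the help of Schief's theorem. That such a difference inherits the averaging identity was observed, for component counts, in \cite[Section~5]{Ma2026}.

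\begin{thm}[{\cite[Theorem~1.1 and Corollary~1.2]{Ma2026}}]
Let $\Phi$ and $\Psi$ be IFSs on $\R^d$ with the same attractor $E$, and let $s=\hdim E$. If $\Psi$ satisfies the SSC and $\Phi$ does not, then the ratios $\rho_1,\ldots,\rho_N$ of $\Phi$ satisfy $\sum_{i=1}^N\rho_i^s>1$. In particular, $\Phi$ fails the OSC.
\end{thm}

\begin{proof}
Take $r_1,\ldots,r_M$ and $\delta$ as in Section~\ref{S3}, so that $\sum_jr_j^s=1$. Lemma~\ref{l-min} with $h=-f$ shows that $f$ is bounded on $(0,\delta)$. Thus $L=\limsup_{t\to0}f(t)$ lies in $[0,\infty)$. Put
$$g(t)=\sum_{i=1}^N\rho_i^sf(t/\rho_i)-f(t),\qquad\tau=\delta\min_i\rho_i.$$
If $t<\tau$, the identity of Lemma~\ref{l-vol}(i) for $\Psi$ holds at $t$ and at every $t/\rho_i$, whence $g(t)=\sum_jr_j^sg(t/r_j)$. By Lemma~\ref{l-vol}(ii) we have $g\geq\omega\tau^s$ on $[\tau,\infty)$, and Lemma~\ref{l-min} extends this bound to $(0,\infty)$. That is,
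$$f(t)+\omega\tau^s\leq\sum_{i=1}^N\rho_i^sf(t/\rho_i)\qquad\text{for all }t>0.$$
Taking upper limits as $t\to0$ gives $L+\omega\tau^s\leq L\sum_i\rho_i^s$, which forces $\sum_i\rho_i^s>1$. By \eqref{e-dim}, $\Phi$ fails the OSC.
\end{proof}

\end{document}
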